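\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\stepp}[1]{\smallskip\noindent$\bullet$\quad\emph{#1}}

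\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact decay for unbounded damping]{Exact semigroup decay for the wave equation with unbounded and degenerate damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L05, 35B40, 47A10, 47D06}
\keywords{damped wave equation, unbounded damping, optimal decay, low frequencies, geometric control}

\begin{abstract}
Arnal, Gerhat, Royer and Siegl proved polynomial decay for the wave equation with a locally integrable, uniformly positive damping and data in the range of the generator. We replace uniform positivity by a necessary and sufficient condition. For every open set, damping and potential satisfying it, we show that either the energy decays exponentially, or the decay of each norm in their theorem is asymptotically that of a self-adjoint parabolic problem. This yields sharp constants and two-sided rates, including logarithmic corrections for exponentially growing damping. We verify the condition under geometric control in all dimensions, with no restriction on the growth of the damping.
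\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\emptyset\ne\Omega\subset\Rd$ be open and let $0\le a,q\in L^1_{\rm loc}(\Omega)$. These are our only standing assumptions. We set $H=-\Delta+q$ and study the damped wave equation
\begin{equation}\label{dwe}
\partial_{tt}u+a\,\partial_tu+Hu=0,\qquad u|_{\partial\Omega}=0,\qquad (u(0),\partial_tu(0))=F=(f,g).
\end{equation}
Its solution is $(u(t),\partial_tu(t))=\e^{t\cA}F$, where $\e^{t\cA}$ is a contraction semigroup on $\cH=\cW\oplus L^2(\Omega)$. Here $\cW$ is the completion of $C_c^\infty(\Omega)$ for the norm $\|u\|_{\cW}^2=\|\nabla u\|^2+\|q^{1/2}u\|^2$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. We also write $\|u\|_a=\|a^{1/2}u\|$.

Following Arnal, Gerhat, Royer and Siegl \cite{AGRS}, we take data in the space
\[
\cK=\Ran(\cA),\qquad \|F\|_{\cK}^2=\|F\|_{\cH}^2+\|f\|^2+\|af+g\|_{\cW^*}^2 .
\]
With suprema over $\|F\|_{\cK}\le1$, and with $k\in\{0,1\}$ throughout, the decay is measured by
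\begin{equation}\label{N.def}
N_{\cW}(t)=\sup\|u(t)\|_{\cW},\quad N_a(t)=\sup\|u(t)\|_a,\quad N_k(t)=\sup\|\partial_t^ku(t)\|.
\end{equation}
The main result \cite[Thm.~1.2]{AGRS} states that if $a\ge a_0>0$ a.e., then
\begin{equation}\label{old}
N_{\cW}(t)\ls\ip t^{-1},\qquad N_a(t)\ls\ip t^{-\frac12},\qquad N_k(t)\ls\ip t^{-k-\frac12}.
\end{equation}
If moreover $\Omega$ is an exterior domain and $a\gs\ip x^\beta$ with $\beta>0$, it gives
\begin{equation}\label{old.beta}
N_k(t)\ls\ip t^{-k-\frac12-\frac{\beta}{2(2+\beta)}}.
\end{equation}
Matching lower bounds are proved there for $\Omega=\Rd$, $a\equiv1$, $q\equiv0$. We determine for which $(\Omega,a,q)$ the estimates \eqref{old} hold, and we find the actual decay for all such triples.

\subsection*{Main results}
Uniform positivity is replaced by the following observability condition. There exists $C>0$ such that, for all $b>0$, $\psi\in L^2(\Omega)$ and $u\in\cD:=H_0^1(\Omega)\cap\Dom(q^{1/2})\cap\Dom(a^{1/2})$,
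\begin{equation}\label{O}
(H-b^2)u=b\,(1+a)^{\frac12}\psi\quad\Longrightarrow\quad\|u\|\le C\big(\|\psi\|+\|u\|_a\big).\tag{O}
\end{equation}
The equation is meant in the sense of distributions. Clearly \eqref{O} holds if $a\ge a_0>0$. The rates involve the ground state energy of $H+sa$,
\[
\mu(s)=\inf_{0\ne u\in\cD}\frac{\|u\|_{(s)}^2}{\|u\|^2},\qquad \|u\|_{(s)}^2:=\|u\|_{\cW}^2+s\|u\|_a^2,\qquad s>0.
\]

\begin{theorem}\label{thm:char}
The following statements are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\|\e^{t\cA}\|_{\cB(\cK,\cH)}\to0$ as $t\to\infty$.
\item Condition \eqref{O} holds.
\item $\ii\R\setminus\{0\}\subset\rho(\cA)$ and $\sup_{|b|\ge1}\|(\ii b-\cA)^{-1}\|_{\cB(\cH)}<\infty$.
\item $\mu(1)>0$ and, for $t\ge1$,
\begin{equation}\label{new}
N_{\cW}(t)\ls t^{-1},\qquad N_a(t)\ls t^{-\frac12},\qquad N_k(t)\ls t^{-k-1}\mu(1/t)^{-\frac12}.
\end{equation}
\end{enumerate}
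\end{theorem}

Since $\mu(s)\ge\mu(1)s$ for $s\le1$, the bounds \eqref{new} contain \eqref{old}. So either the energy has no uniform decay on $\cK$, or all of \eqref{old} holds. If $a\gs\ip x^\beta$, then extension by zero and scaling give $\mu(s)\gs s^{2/(2+\beta)}$. Hence \eqref{old.beta} holds on every open set.

Assume \eqref{O}. The form $\|\cdot\|_a^2$ with domain $\cD$ is then closed in $\cW$, and it defines a self-adjoint operator $S\ge0$ in $\cW$. If $S$ is bounded, then $0\in\rho(\cA)$ by \cite[Cor.~2.7]{AGRS}, and the energy decays exponentially by the Gearhart--Pr\"uss theorem. It remains to treat unbounded $S$.

We set $L=S^{-1}$, which is formally $a^{-1}H$. As $S$ may have a kernel, $\phi(L)$ stands for $\phi(1/S)$, where $\phi$ is a function on $(0,\infty]$. The parabolic profile of $u$ is
\begin{equation}\label{profile}
v(t)=-L\e^{-tL}w,\qquad w=-H^{-1}(af+g)\in\cW,
\end{equation}
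and it solves $a\,\partial_tv+Hv=0$. We define $h_{\cW},h_a,h_0,h_1$ as in \eqref{N.def}, with $v$ in place of $u$ and with suprema over $\|w\|_{\cW}\le1$. In particular, with $\Sigma=\{s>0:1/s\in\sigma(S)\}$,
\begin{equation}\label{h.spec}
h_{\cW}(t)=\sup_{s\in\Sigma}s\,\e^{-ts},\qquad h_a(t)=\sup_{s\in\Sigma}s^{\frac12}\e^{-ts}.
\end{equation}

\begin{theorem}\label{thm:exact}
Assume \eqref{O} and let $S$ be unbounded. For each $j\in\{\cW,a,0,1\}$ and $\eps\in(0,1)$, and for all sufficiently large $t$,
\[
(1-\eps)\,h_j\big((1+\eps)t\big)\le N_j(t)\le(1+\eps)\,h_j\big((1-\eps)t\big).
\]
\end{theorem}

There is no additive remainder, so the theorem applies however fast or irregularly $h_j$ decays. It has the following explicit consequences.

\begin{theorem}\label{thm:rates}
Assume \eqref{O} and let $S$ be unbounded.
\begin{enumerate}[\upshape(i)]
\item Let $\bar a=\lim_{s\to0}\mu(s)/s\in(0,\infty]$. Then
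\begin{gather*}
\limsup_{t\to\infty}tN_{\cW}(t)=\frac1\e,\qquad\limsup_{t\to\infty}t^{\frac12}N_a(t)=\frac1{\sqrt{2\e}},\\
\lim_{t\to\infty}t^{k+\frac12}N_k(t)=\frac{c_k}{\sqrt{\bar a}},\qquad c_k:=\Big(\frac{2k+1}{2\e}\Big)^{k+\frac12}.
\end{gather*}
If $\bar a<\infty$, the two upper limits are limits.
\item If $\mu(Ks)\ge2\mu(s)$ for some $K>1$ and all small $s$, then all estimates in \eqref{new} are two-sided as $t\to\infty$.
\item Without further assumptions, for $0<s\le1$,
\begin{equation}\label{converse}
\frac1{\mu(s)}\ls1+\int_1^\infty\frac{t^{2k+1}N_k(t)^2}{1+st}\dd t .
\end{equation}
Hence, for $\gamma\in(0,1)$, we have $N_k(t)=\cO(t^{-k-1+\gamma/2})$ if and only if $\mu(s)\gs s^\gamma$ as $s\to0$.
\end{enumerate}
\end{theorem}

For $\Omega=\Rd$, $a\equiv1$, $q\equiv0$, part (i) shows that the lower bounds of \cite[Prop.~6.1]{AGRS} are asymptotically attained. Part (iii) limits the effect of strong damping: if the Poincar\'e inequality $\|u\|\ls\|u\|_{\cW}$ fails, then $\int_1^\infty tN_0(t)^2\dd t=\infty$. In that case $N_0(t)=\cO(t^{-1}(\log t)^{\nu})$ is impossible for $\nu<-\frac12$. The second example below attains every $\nu>-\frac12$. The first shows that \eqref{old.beta} is optimal and is the endpoint of a family of rates.

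\begin{corollary}\label{cor:ex}
Let $\Omega=\Rd$. The following hold as $t\to\infty$.
\begin{enumerate}[\upshape(i)]
\item Let $a\approx\ip x^\beta$ with $\beta>0$. Let either $q\approx\ip x^\alpha$ with $-2<\alpha<\beta$, or $q\ls\ip x^{-2}$ and $\alpha:=-2$. Then
\[
N_k(t)\approx t^{-k-\frac12-\frac{\beta}{2(\beta-\alpha)}}.
\]
\item Let $a\approx\exp(|x|^\kappa)$ with $\kappa>0$, and let $q=0$. Then
\[
N_k(t)\approx t^{-k-1}(\log t)^{\frac1\kappa-\frac12}.
\]
\end{enumerate}
\end{corollary}

In \cite[Sec.~7.1]{AGRS}, the high frequency resolvent bound is expected to hold for unbounded damping under geometric control. It is obtained there for $a=|x|^\beta$, $q=0$ on $\Rd$. It is also quoted from work of Arnal for $d=1$, under conditions on all derivatives of $a$ and $q$. We prove it in every dimension without growth or derivative conditions.

\begin{theorem}\label{thm:gcc}
Let $a_\flat=\min(a,1)$.
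\begin{enumerate}[\upshape(i)]
\item Assume that $\{a<a_1\}$ and $\{a>a_2\}$ are at positive distance for some $0<a_1<a_2$. Then \eqref{O} holds for $a$ if and only if it holds for $a_\flat$.
\item Let $\Omega=\Rd$, let $q$ be bounded and let $a_\flat$ be uniformly continuous. Then \eqref{O} holds if and only if, for some $t_0>0$,
\begin{equation}\label{gcc}
\inf_{x\in\Rd,\ |\theta|=1}\int_0^{t_0}a_\flat(x+\tau\theta)\dd\tau>0.
\end{equation}
\item Let $\Omega$ be $\Rd$, or a connected smooth exterior domain whose boundary has no contact of infinite order with its tangent lines. Let $q$ be bounded on bounded sets, and let $a\in C(\overline\Omega)$ with $\liminf_{|x|\to\infty}a(x)>0$. If all generalized geodesics of some fixed length meet $\{a>0\}$, which is automatic for $\Omega=\Rd$, then \eqref{O} holds.
\end{enumerate}
\end{theorem}

Uniform continuity in (ii) cannot be replaced by smoothness (Remark~\ref{rem:walls}). We do not obtain a purely geometric description of \eqref{O} for all rough dampings.

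\subsection*{Strategy}
Multiplication by plane waves shows that $\ii\in\rho(\cA)$ already forces $\mu(1)>0$, so no separate low frequency assumption is needed. Near zero, the resolvent then grows at most like the inverse distance to the negative half-axis. This allows us to integrate it over small circles against a factor vanishing on that half-axis. The resulting Riesz means reproduce $\e^{t\cA}$ up to an exponentially small error.

The main step is Proposition~\ref{prop:compare}. It compares these means with those of $L$, with an error that is small relative to the spectral projections of $L$ in the norm under study.

\subsection*{Literature}
The generator was constructed by Gerhat \cite{Ger}. Decay for unbounded positive damping on $\Rd$, $d\ge3$, goes back to Ikehata and Takeda \cite{IT}. From \cite{AGRS} we take the space $\cK$ and the idea of rotating the form of the Schur complement so as to reduce low frequencies to $H+sa$. Some improvements of the exponent in \eqref{old.beta} in particular cases are noted in \cite[Rem.~3.5]{AGRS}.

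The relation between (i) and (iii) in Theorem~\ref{thm:char} belongs to general semigroup theory, see Batty, Chill and Tomilov \cite{BCT}. The hypothesis of Theorem~\ref{thm:rates}(ii) is a positive increase condition as in \cite{RSS}. Condition \eqref{O} is a weighted Hautus test \cite{BZ,Mil}. Such tests were applied to bounded or relatively bounded damping in \cite{AL,CPSST,KW}. Theorem~\ref{thm:gcc} is reduced by a cutoff to the results for bounded damping of Bardos, Lebeau and Rauch \cite{BLR} and of Burq and Joly \cite{BJ}.

Approximation by a parabolic equation is classical. See \cite{CH,Nis,RTY} for abstract equations with coercive damping, \cite{JR} for asymptotically periodic damping and \cite{SW} for damping with power growth. Kr\'ol, Latushkin and Tomilov \cite{KLT} recently treated bounded, possibly degenerate damping. They obtain remainders $t^{-1}$ and $t^{-2}$ for suitable data and construct orbits that decay more slowly. Remainders of a fixed polynomial order do not imply Theorem~\ref{thm:exact}, since the rates in Corollary~\ref{cor:ex}(i) are arbitrarily large powers. Our Riesz means are an elementary substitute for the local spectral functions of Krein space theory \cite{LMM,LS}. The iteration across a spectral gap in Proposition~\ref{prop:compare} is in the spirit of Davis and Kahan \cite{DK}.

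\subsection*{Plan of the paper}
Section~\ref{sec:gen} collects preliminaries. Sections~\ref{sec:low} and~\ref{sec:high} deal with low and high frequencies. Theorems~\ref{thm:char} and~\ref{thm:exact} are proved in Section~\ref{sec:time}, Theorem~\ref{thm:rates} and Corollary~\ref{cor:ex} in Section~\ref{sec:opt}, and Theorem~\ref{thm:gcc} in Section~\ref{sec:gcc}.

\subsection*{Notation}
Inner products are linear in the first entry and carry the same index as the norms. Dual spaces consist of antilinear functionals. Constants in $\ls$, $\gs$ and $\approx$ may depend on $(\Omega,a,q)$. The positive constants $C_\eps,c_\eps$ may also depend on $\eps$ and may change from line to line. We write $\ip x=(1+|x|^2)^{1/2}$ and $\cR(\la)=(\la-\cA)^{-1}$.

\section{The generator and its parabolic counterpart}\label{sec:gen}

\subsection{The generator}
We equip $\cD$ with the norm $(\|u\|_{(1)}^2+\|u\|^2)^{1/2}$. The following facts hold under the standing assumptions, see \cite[Sec.~4]{Ger} and \cite[Sec.~2]{AGRS}.
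\begin{enumerate}[(F1)]
\item $C_c^\infty(\Omega)$ is dense in $\cD$, the space $\cD$ is embedded in $\cW$, and $H:\cW\to\cW^*$ is the Riesz isomorphism. The operator $\cA(w,z)=(z,-Hw-az)$, with domain $\{(w,z)\in\cW\times\cD:Hw+az\in L^2(\Omega)\}$, generates a contraction semigroup on $\cH$. Moreover $\cA^*=J\cA J$, where $J(w,z)=(w,-z)$.
\item $\cA$ is injective. For $F\in\cK$ we have $\cA^{-1}F=(-H^{-1}(af+g),f)$ and $\|F\|_{\cK}^2=\|F\|_{\cH}^2+\|\cA^{-1}F\|_{\cH}^2$. The space $\cK$ is continuously embedded in $\cD\oplus L^2(\Omega)$, and $\e^{t\cA}$ is a contraction on $\cK$. In particular each $N_j$ is finite and non-increasing.
\item For $\la\notin(-\infty,0]$, let $T_\la=H+\la a+\la^2\in\cB(\cD,\cD^*)$. The parts of $T_\la$ and $T_{\bar\la}$ in $L^2(\Omega)$ are adjoints of each other. We have $\la\in\rho(\cA)$ if and only if the part of $T_\la$ is boundedly invertible, and this holds if and only if $T_\la:\cD\to\cD^*$ is an isomorphism. In that case
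\begin{equation}\label{res}
\cR(\la)(w,z)=\big(\la^{-1}(w+y),\,y\big),\qquad y=T_\la^{-1}(\la z-Hw).
\end{equation}
\end{enumerate}

The next lemma is used both for Theorem~\ref{thm:char} and for the lower bounds.

\begin{lemma}\label{lem:mod}
Let $\varphi\in C_c^\infty(\Omega)$, $\xi>0$ and $y=\e^{\ii\xi x_1}\varphi$. Then $\|y\|_{\cW}\le\xi\|\varphi\|+\|\varphi\|_{\cW}$ and
\begin{equation}\label{mod}
\big|\ip{y,\phi}_{\cW}-\xi^2\ip{y,\phi}\big|\le\|\varphi\|_{\cW}\big(\|\phi\|_{\cW}+\xi\|\phi\|\big),\qquad\phi\in\cD.
\end{equation}
Consequently, if $\ii\in\rho(\cA)$, then $\mu(1)>0$.
\end{lemma}

\begin{proof}
The first bound is the triangle inequality. After an integration by parts, the expression in \eqref{mod} equals
\[
\ip{\e^{\ii\xi x_1}\nabla\varphi,\nabla\phi}+\ip{q^{\frac12}y,q^{\frac12}\phi}-\ii\xi\ip{\e^{\ii\xi x_1}\partial_1\varphi,\phi},
\]
which gives the estimate. If $\ii\in\rho(\cA)$, take $\xi=1$. Then (F3) and \eqref{mod} yield $\|\varphi\|=\|y\|\ls\|T_\ii y\|_{\cD^*}\ls\|\varphi\|_{(1)}$.
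\end{proof}

\subsection{The parabolic operator}
Assume $\mu(1)>0$. The function $\mu$ is non-decreasing and $\mu(s)/s$ is non-increasing. Hence
\[
\eta(s):=s\,\mu(s)^{-\frac12}
\]
is non-decreasing, $\eta(s)\ls s^{1/2}$ for $s\le1$, and $\eta(s)\le(1+ts)\eta(1/t)$ for all $s,t>0$.

Each norm $\|\cdot\|_{(s)}$ is equivalent to that of $\cD$. Thus $S$ is well defined, $\Dom(S^{1/2})=\cD$, and
\begin{equation}\label{basic}
\mu(s)^{\frac12}\|y\|\le\|y\|_{(s)}=\|(1+sS)^{\frac12}y\|_{\cW},\qquad y\in\cD.
\end{equation}
A bounded function $\phi(L)$ has norm at most $\sup|\phi|$ both on $\cW$ and on $(\cD,\|\cdot\|_{(s)})$. If $Lw$ is defined, then $Lw\in\cD$ and $Hw=aLw$ in $\cD^*$.

To treat the four quantities together, we attach to $j=\cW,a,0,1$ the pair
\[
(|\cdot|_j,n)=(\|\cdot\|_{\cW},1),\quad(\|\cdot\|_a,1),\quad(\|\cdot\|,1),\quad(\|\cdot\|,2),
\]
respectively. With $P_s=\one_{(0,s]}(L)$, we have and we set
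\[
h_j(t)=\sup_{\|w\|_{\cW}\le1}|L^n\e^{-tL}w|_j,\qquad M_j(s):=\sup_{\|w\|_{\cW}\le1}|L^nP_sw|_j .
\]
The function $h_j$ is non-increasing. By \eqref{basic}, $M_j(s)\ls\ip s^2$ and $M_0(s)\le\sqrt2\,\eta(s)$. The identities $P_s=\e^{-tL}\e^{tL}P_s$ and $\e^{-tL}=t\int_0^\infty\e^{-ts}P_s\dd s$ give
\begin{equation}\label{hM}
M_j(s)\le\e^{ts}h_j(t),\qquad h_j(t)\le t\int_0^\infty\e^{-ts}M_j(s)\dd s .
\end{equation}

\begin{lemma}\label{lem:conv}
Let $0<r\le2s\le1$, $c\ge0$ and $y\in\cD$. If $\|y\|_{(s)}\le c\,s^{n-1}M_1(r)$, then $|y|_j\ls c\,M_j(r)$.
\end{lemma}

\begin{proof}
We may take $c=1$. For $j=1$, \eqref{basic} gives $\|y\|\le\eta(s)M_1(r)$. In the other cases $n=1$. Let $m=M_{\cW}(r)\le2s$. Then $M_a(r)=m^{1/2}$, $M_1(r)\le mM_0(r)$ and $M_0(r)\ls1$. Hence $\|y\|\le2\eta(s)M_0(r)$, $\|y\|_{\cW}\ls m$ and $\|y\|_a\ls s^{-1/2}m\ls m^{1/2}$.
\end{proof}

\section{Resolvent estimates for low frequencies}\label{sec:low}

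In this section we assume only $\mu(1)>0$. We fix $\delta\in(0,\frac14]$ with $\eta(2\delta)^2\le\frac16$. For $\la=s\e^{\ii\theta}$ with $|\theta|<\pi$ we put $\omega=1/\cos(\theta/2)$.

\subsection{The resolvent in a slit disc}

\begin{lemma}\label{lem:low}
If $0<s\le2\delta$ and $|\theta|<\pi$, then $\la=s\e^{\ii\theta}\in\rho(\cA)$ and
\begin{gather}
\|T_\la^{-1}(\la z-Hw)\|_{(s)}\le2\omega\big(\|w\|_{\cW}+\eta(s)\|z\|\big),\qquad(w,z)\in\cH,\label{T.low}\\
\|\cR(\la)\|_{\cB(\cH)}\ls\omega/s\le2/|\Im\la|.\label{R.low}
\end{gather}
\end{lemma}

\begin{proof}
We have $\cos3x\ge-3\cos x$ for $|x|<\pi/2$. Hence, for $y\in\cD$,
\begin{align*}
\Re\big(\e^{-\ii\theta/2}(T_\la y,y)\big)&=\cos\tfrac\theta2\,\|y\|_{(s)}^2+s^2\cos\tfrac{3\theta}2\,\|y\|^2\\
&\ge\omega^{-1}\big(1-3\eta(s)^2\big)\|y\|_{(s)}^2\ge(2\omega)^{-1}\|y\|_{(s)}^2 .
\end{align*}
Also $|(\la z-Hw,y)|\le(\eta(s)\|z\|+\|w\|_{\cW})\|y\|_{(s)}$. The Lax--Milgram lemma gives the invertibility of $T_\la$ and \eqref{T.low}. Then \eqref{R.low} follows from \eqref{res} and \eqref{basic}.
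\end{proof}

\subsection{Riesz means}
For $0<s\le\delta$ and an entire function $\phi$, define
\[
\cE_s[\phi]=\frac1{2\pi\ii}\oint_{|\la|=s}\phi(\la)\Big(1+\frac\la s\Big)^2\cR(\la)\dd\la,\qquad\cE_s=\cE_s[1].
\]
On the circle we have $|1+\la/s|=2/\omega$, so the integrand is bounded. Moreover
\begin{equation}\label{calc}
\|\cE_s[\phi]\|_{\cB(\cH)}\ls\max_{|\la|=s}|\phi|,\qquad\cA\cE_s[\phi]=\cE_s[\la\phi],\qquad\e^{t\cA}\cE_s[\phi]=\cE_s[\e^{t\la}\phi].
\end{equation}
The second formula follows from $\cA\cR(\la)=\la\cR(\la)-1$ and the closedness of $\cA$. The two sides of the third then solve the same Cauchy problem.

Given $s$ and $G=(w,z)\in\cH$, we define $u_m$ and $v_m$ for $m\ge0$ by
\begin{equation}\label{uv}
(u_m,u_{m+1})=\cA^m\cE_sG,\qquad v_m=(-L)^m(1-L/s)^2P_sw .
\end{equation}
This is consistent with the action of $\cA$. We have $u_{m+1}\in\cD$ and, uniformly in $m$,
\begin{equation}\label{rec}
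Hu_m+au_{m+1}+u_{m+2}=0\ \text{ in }\cD^*,\qquad\|u_m\|_{\cW}+\|u_{m+1}\|\ls s^m\|G\|_{\cH}.
\end{equation}

\begin{lemma}
Let $y_\la=(1+\la S)^{-1}w$. For $m\ge0$,
\begin{equation}\label{crude}
\|u_m-v_m\|_{(s)}\le8s^m\eta(s)\sup_{|\la|=s,\ \la\ne-s}\omega^{-1}\|z+\la y_\la\|\ls s^m\eta(s)\|G\|_{\cH}.
\end{equation}
\end{lemma}

\begin{proof}
For $x\ge0$ we have $|1+\la x|\ge(1+sx)/\omega$. Thus $\|y_\la\|_{(s)}\le\omega\|w\|_{\cW}$ and $\|\la y_\la\|\le\omega\eta(s)\|w\|_{\cW}$, which gives the second inequality.

Since $\la^{-1}(w-y_\la)=(L+\la)^{-1}w$, Cauchy's formula and the spectral theorem give
\[
v_m=\frac1{2\pi\ii}\oint_{|\la|=s}\la^{m-1}\Big(1+\frac\la s\Big)^2(w-y_\la)\dd\la .
\]
By \eqref{res}, $u_m$ is the same integral with $T_\la^{-1}(\la z-Hw)$ in place of $-y_\la$. As $T_\la y_\la=Hw+\la^2y_\la$, we obtain
\[
u_m-v_m=\frac1{2\pi\ii}\oint_{|\la|=s}\la^{m-1}\Big(1+\frac\la s\Big)^2T_\la^{-1}\big(\la(z+\la y_\la)\big)\dd\la .
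\]
It remains to apply \eqref{T.low}.
\end{proof}

\subsection{Comparison with a relative error}

\begin{proposition}\label{prop:compare}
For each $\eps\in(0,1)$ there is $s_\eps\in(0,\delta]$ such that, for $0<s\le s_\eps$ and all four indices $j$,
\begin{align}
|u_n-v_n|_j&\le C_\eps\,\eta(s)\,M_j\big((1+\eps)s\big)\|G\|_{\cH},\qquad G\in\cH,\label{cmp.up}\\
M_j\big(s/(1+\eps)\big)&\le C_\eps\sup_{\|G\|_{\cH}\le1}|u_n|_j .\label{cmp.low}
\end{align}
\end{proposition}

\begin{proof}
We write $\eta=\eta(s)$.

\stepp{Splitting the recurrence.}
Let $\|G\|_{\cH}=1$, $r=(1+\eps)s$, $P=P_r$ and $Q=1-P$. By \eqref{rec}, the number
\[
X=\sup_{m\ge2}s^{2-m}\|u_m\|
\]
is finite. For $m\ge2$, let $p_m\in\cD$ be defined by $\ip{p_m,\phi}_{(s)}=\ip{u_m,\phi}$ for all $\phi\in\cD$. By \eqref{basic},
\[
\|p_m\|_{(s)}\le\mu(s)^{-\frac12}\|u_m\|\le s^{m-3}\eta X .
\]
The recurrence in \eqref{rec} says that $u_{m+1}+sp_{m+2}\in\Dom(S)$ and
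\[
u_m+p_{m+2}+S(u_{m+1}+sp_{m+2})=0 .
\]
Applying $Q$ and $LP$, we get for $m\ge0$
\begin{align}
Qu_m&=-SQu_{m+1}-(1+sS)Qp_{m+2},\label{Q}\\
Pu_{m+1}&=-LPu_m-(L+s)Pp_{m+2}.\label{P}
\end{align}
The operators $SQ$, $(1+sS)Q$, $LP$ and $(L+s)P$ are functions of $L$ bounded by $1/r$, $2$, $2s$ and $3s$, respectively.

We iterate \eqref{Q}. Since $\|S^iQu_{m+i}\|_{\cW}\ls r^{-i}s^{m+i}\to0$ as $i\to\infty$, this gives
\[
Qu_m=-\sum_{i\ge0}(-S)^i(1+sS)Qp_{m+2+i},\qquad\|Qu_m\|_{(s)}\le C_\eps s^{m-1}\eta X .
\]
With \eqref{P} we obtain $\|u_{m+1}+LPu_m\|_{(s)}\le C_\eps s^m\eta X$. Using this once or twice,
\begin{equation}\label{step}
\|u_{m+n}-(-L)^nPu_m\|_{(s)}\le C_\eps s^{m+n-1}\eta X,\qquad m\ge0,\quad n\in\{1,2\}.
\end{equation}

\stepp{Proof of \eqref{cmp.up}.}
By \eqref{step} with $n=2$ and \eqref{basic},
\[
\|u_{m+2}\|\le M_1(r)\|u_m\|_{\cW}+C_\eps s^m\eta^2X .
\]
Together with \eqref{rec}, this yields $X\le CM_1(r)+C_\eps\eta^2X$. Hence $X\ls M_1(r)$ if $s$ is small. Now \eqref{step} with $m=0$ and Lemma~\ref{lem:conv} give
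\[
|u_n-(-L)^nPu_0|_j\le C_\eps\eta M_j(r).
\]
Finally $v_n=(-L)^nPv_0$, and by \eqref{crude} we have $|L^nP(u_0-v_0)|_j\ls\eta M_j(r)$.

\stepp{Proof of \eqref{cmp.low}.}
Now let $r=s/(1+\eps)$ and $w'\in\Ran P_r$ with $\|w'\|_{\cW}\le1$. We choose $w=(1-L/s)^{-2}w'$ and $G=(w,-Lw)$. Then $\|G\|_{\cH}\le C_\eps$ and $v_n=(-L)^nw'$. For this choice,
\[
z+\la y_\la=-L^2(L+\la)^{-1}w,\qquad\|z+\la y_\la\|\le\frac{M_1(r)}{s-r}\|w\|_{\cW}.
\]
So \eqref{crude} gives $\|u_n-v_n\|_{(s)}\le C_\eps\eta s^{n-1}M_1(r)$. By Lemma~\ref{lem:conv}, $|u_n-v_n|_j\le\frac12M_j(r)$ for small $s$. Thus $|u_n|_j\ge|L^nw'|_j-\frac12M_j(r)$, and we take the supremum over $w'$.
\end{proof}

\section{Resolvent estimates for high frequencies}\label{sec:high}

The first lemma is a version of \cite[Lem.~4.2]{AGRS} with explicit constants.

\begin{lemma}\label{lem:TA}
Let $0\ne b\in\R$ with $\ii b\in\rho(\cA)$, and let $K_b=|b|\,\|T_{\ii b}^{-1}\|_{\cB(L^2)}$. Then
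\[
K_b\le\|\cR(\ii b)\|_{\cB(\cH)}\le2K_b+3/|b|.
\]
\end{lemma}

\begin{proof}
By (F3), $-\ii b\in\rho(\cA)$ and $K_{-b}=K_b$. Let $\Pi(w,z)=z$. By \eqref{res}, $\Pi\cR(\ii b)\Pi^*=\ii bT_{\ii b}^{-1}$, which gives the first inequality.

Let $U=\cR(\pm\ii b)G$. By (F1), $\ip{\cA U,JU}_{\cH}$ is real. Taking the imaginary part of $\ip{G,JU}_{\cH}$, we find
\[
|b|\,\big|\|U\|_{\cH}^2-2\|\Pi U\|^2\big|\le\|G\|_{\cH}\|U\|_{\cH}.
\]
Therefore
\begin{equation}\label{equi}
\|U\|_{\cH}\le\sqrt2\,\|\Pi U\|+\|G\|_{\cH}/|b| .
\end{equation}
In particular the norm of $\cR(-\ii b)\Pi^*$ is at most $\sqrt2K_b+1/|b|$. Since $\cR(\ii b)^*=J\cR(-\ii b)J$, the same bound holds for $\Pi\cR(\ii b)$. A second use of \eqref{equi} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:O}
Statements {\upshape(ii)} and {\upshape(iii)} of Theorem~\ref{thm:char} are equivalent. They hold as soon as, for each $b_0>0$, the implication \eqref{O} is valid for $b\ge b_0$ with a constant depending on $b_0$.
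\end{proposition}

\begin{proof}
Assume the last condition. Let $|b|\ge b_0$, $u\in\cD$ and $T_{\ii b}u=z\in L^2(\Omega)$. The imaginary part of $(T_{\ii b}u,u)$ gives $|b|\|u\|_a^2\le\|z\|\|u\|$. Moreover $(H-b^2)u=z-\ii bau$ equals $|b|(1+a)^{1/2}\psi$ with $\|\psi\|\le\|z\|/|b|+\|u\|_a$. Hence
\[
\|u\|\le C\Big(\frac{\|z\|}{|b|}+2\Big(\frac{\|z\|\|u\|}{|b|}\Big)^{\frac12}\Big),
\]
so $|b|\|u\|\le C'\|z\|$. The parts of $T_{\pm\ii b}$ in $L^2(\Omega)$ are thus bounded below. They are mutually adjoint, so they are invertible. Now (F3) and Lemma~\ref{lem:TA} give (iii).

Conversely, assume (iii). Then $\mu(1)>0$ by Lemma~\ref{lem:mod}. For $0<|b|\le\delta$, \eqref{T.low} gives $K_b\le2\sqrt2\,|b|/\mu(|b|)\ls1$. With Lemma~\ref{lem:TA} we conclude that $K=\sup_{b\ne0}K_b$ is finite.

Let $u,\psi,b$ satisfy the equation in \eqref{O}. By density it holds in $\cD^*$. Put $y=bT_{-\ii b}^{-1}u$. Then $\|y\|\le K\|u\|$ and, by taking imaginary parts as above, $\|y\|_a^2\le K\|u\|^2$. Therefore
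\begin{align*}
\|u\|^2=b^{-1}(T_{\ii b}u,y)&=\ip{\psi,(1+a)^{\frac12}y}+\ii\ip{u,y}_a\\
&\le\big((K^2+K)^{\frac12}\|\psi\|+K^{\frac12}\|u\|_a\big)\|u\|.\qedhere
\end{align*}
\end{proof}

\section{Time decay}\label{sec:time}

\subsection{From Riesz means to the semigroup}
In this subsection we assume statement (iii) of Theorem~\ref{thm:char}. By Lemma~\ref{lem:mod}, the results of Section~\ref{sec:low} apply.

\begin{proposition}\label{prop:laplace}
For each $\tau\in(0,\delta]$ there are $C,c>0$ such that
\[
\Big\|\e^{t\cA}-\frac{t^3}2\int_0^\tau s^2\e^{-ts}\cE_s\dd s\Big\|_{\cB(\cH)}\le C\e^{-ct},\qquad t\ge1.
\]
\end{proposition}

\begin{proof}
Since $\cE_s$ is uniformly bounded, it suffices to treat one value of $\tau$.

\stepp{High frequencies.}
This is the usual Gearhart--Pr\"uss argument, compare \cite[Sec.~5.2]{AGRS}. By (iii), a Neumann series and dissipativity, there is $\gamma\in(0,\delta/2)$ such that $\cR$ is holomorphic and bounded on $\Lambda=\{\Re\la\ge-\gamma,\ |\la|\ge\delta\}$.

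Let $G,G'$ be unit vectors in $\cH$. The functions $b\mapsto\cR(1+\ii b)G$ and $b\mapsto\cR(1+\ii b)^*G'$ tend to zero at infinity. By Plancherel's theorem their $L^2(\R;\cH)$-norms are uniformly bounded. Fourier inversion gives
\[
t\ip{\e^{t\cA}G,G'}_{\cH}=\frac1{2\pi\ii}\int_{1+\ii\R}\e^{t\la}\ip{\cR(\la)G,\cR(\la)^*G'}_{\cH}\dd\la .
\]
For $\la\in\Lambda$ with $\Re\la\le1$, the resolvent identity yields $\|\cR(\la)G\|_{\cH}\ls\|\cR(1+\ii\Im\la)G\|_{\cH}$, and likewise for the adjoints. So the contour can be moved to $\partial\Lambda$, and the two vertical half-lines contribute $\cO(\e^{-\gamma t})$. If $\Gamma$ is the circular part of $\partial\Lambda$, oriented counterclockwise, then
\begin{equation}\label{arc}
t\,\e^{t\cA}=\frac1{2\pi\ii}\int_\Gamma\e^{t\la}\cR(\la)^2\dd\la+\cO(\e^{-\gamma t})\quad\text{in }\cB(\cH).
\end{equation}

\stepp{Low frequencies.}
On the slit disc $\{|\zeta|<2\delta\}\setminus(-\infty,0]$, set
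\[
\Phi(\zeta)=\frac12\int_\delta^\zeta(\zeta-\la)^2\cR(\la)\dd\la .
\]
Then $\Phi'''=\cR$ and $\Phi''''=-\cR^2$. Integrating \eqref{R.low} along vertical segments, we see that $\Phi''=\cO(1+|\log|\Im\zeta||)$ and $\Phi'=\cO(1)$ for $|\zeta|\le\delta$. So $\Phi$ extends continuously to the slit from each side. To compute the jump at $-s$, we integrate from $\delta$ to $s$ and then along $|\la|=s$. Dominated convergence gives
\[
\Phi(-s+\ii0)-\Phi(-s-\ii0)=\frac12\oint_{|\la|=s}(s+\la)^2\cR(\la)\dd\la=\pi\ii s^2\cE_s .
\]
We integrate by parts four times in \eqref{arc}. Then we deform $\Gamma$ into the two sides of $[-\gamma,0]$ and two segments on $\Re\la=-\gamma$. Up to errors $\cO(t^2\e^{-\gamma t})$, this gives
\[
\e^{t\cA}=-\frac{t^3}{2\pi\ii}\int_\Gamma\e^{t\la}\Phi(\la)\dd\la=\frac{t^3}2\int_0^\gamma s^2\e^{-ts}\cE_s\dd s.\qedhere
\]
\end{proof}

\begin{proposition}
Let $\eps\in(0,1)$. For all $t\ge1$, $F\in\cK$ and all four indices $j$, with $v$ as in \eqref{profile},
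\begin{align}
|\partial_t^{n-1}(u-v)(t)|_j&\le C_\eps\Big(\eta(1/t)\,h_j\big((1-\eps)t\big)+\e^{-c_\eps t}\Big)\|F\|_{\cK},\label{diff}\\
h_j\big((1+\eps)t\big)&\le C_\eps\big(N_j(t)+\e^{-c_\eps t}\big).\label{below}
\end{align}
\end{proposition}

\begin{proof}
Let $\|F\|_{\cK}=1$ and $G=\cA^{-1}F=(w,f)$. In the notation \eqref{uv}, $\cE_sF=(u_1,u_2)$. The remainder in Proposition~\ref{prop:laplace} commutes with $\cA$. By (F2) it is therefore exponentially small from $\cK$ to $\cD\oplus L^2(\Omega)$.

On the parabolic side, $\frac{t^3}2\int_x^\infty(s-x)^2\e^{-ts}\dd s=\e^{-tx}$. Hence
\[
\partial_t^{n-1}v(t)=(-L)^n\e^{-tL}w=\frac{t^3}2\int_0^\infty s^2\e^{-ts}v_n\dd s,\qquad|v_n|_j\le M_j(s)\ls\ip s^2 .
\]
Taking $\tau=s_\eps$ and using \eqref{cmp.up}, we bound the left side of \eqref{diff} by
\[
C_\eps t^3\int_0^{s_\eps}s^2\e^{-ts}\eta(s)M_j\big((1+\eps)s\big)\dd s+C_\eps\e^{-c_\eps t}.
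\]
By \eqref{hM}, $\e^{-ts}M_j((1+\eps)s)\le\e^{-\eps^2ts}h_j((1-\eps)t)$. Since $\eta(s)\le(1+ts)\eta(1/t)$, \eqref{diff} follows.

For \eqref{below}, let $\|G\|_{\cH}\le1$ and $F=\cA\cE_s[\e^{-t\la}]G$. By \eqref{calc}, $\|F\|_{\cK}\ls\e^{ts}$ and $\e^{t\cA}F=(u_1,u_2)$. Thus $|u_n|_j\ls\e^{ts}N_j(t)$. Now \eqref{cmp.low}, applied with $\eps/2$, gives
\[
M_j(r)\le C_\eps\e^{(1+\eps/2)tr}N_j(t),\qquad0<r\le\tfrac12s_{\eps/2}.
\]
We insert this into the second inequality of \eqref{hM} at time $(1+\eps)t$. Larger values of $r$ contribute an exponentially small term.
\end{proof}

\subsection{Proof of the first two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The equivalence of (ii) and (iii) is Proposition~\ref{prop:O}, and (iv) clearly implies (i).

Assume (iii). Then $\mu(1)>0$, and \eqref{diff} gives $N_j(t)\ls h_j(t/2)+\e^{-ct}$. By the spectral theorem, $\|L^n\e^{-tL/2}w\|_{(1/t)}\ls t^{-n}\|w\|_{\cW}$. With \eqref{basic} and $\mu(1/t)\le\mu(1)$, this proves (iv).

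Finally, suppose that (iii) fails. Imaginary spectral points lie on the boundary of $\sigma(\cA)$, so they are approximate eigenvalues. Hence there are $b_0>0$, real numbers $b_m$ with $|b_m|\ge b_0$, and unit vectors $U_m\in\Dom(\cA)$ with $(\cA-\ii b_m)U_m\to0$. Put $F_m=(\ii b_m)^{-1}\cA U_m$. Then $F_m-U_m\to0$ and $\limsup\|F_m\|_{\cK}^2\le1+b_0^{-2}$. For each $t$,
\[
\|\e^{t\cA}U_m-\e^{\ii b_mt}U_m\|_{\cH}\le t\|(\cA-\ii b_m)U_m\|_{\cH}\to0 .
\]
So $\|\e^{t\cA}\|_{\cB(\cK,\cH)}\ge(1+b_0^{-2})^{-1/2}$ for all $t$, and (i) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $S$ is unbounded, $M_j(s)>0$ for all $s>0$. By \eqref{hM}, $h_j$ decays more slowly than any exponential. The exponential terms in \eqref{diff} and \eqref{below} can therefore be absorbed for large $t$.

We claim that the supremum of $|\partial_t^{n-1}v(t)|_j$ over $\|F\|_{\cK}\le1$ is $(1+o(1))h_j(t)$. It is at most $h_j(t)$, because $\|w\|_{\cW}\le\|F\|_{\cK}$. Conversely, each $w\in\Ran P_r$ arises in \eqref{profile} from $F=\cA(w,-Lw)=(-Lw,0)$, and
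\[
\|F\|_{\cK}^2\le\big(1+r^2+2\eta(r)^2\big)\|w\|_{\cW}^2 .
\]
Restricting $w$ to $\Ran P_r$ changes $h_j(t)$ by $\cO(\e^{-rt/2})$. As $r>0$ is arbitrary, the claim follows.

With \eqref{diff}, we obtain for every $\vartheta\in(0,1)$
\begin{equation}\label{Nh}
N_j(t)=h_j(t)+o\big(h_j(\vartheta t)\big),\qquad t\to\infty .
\end{equation}
This gives the upper bound, since $h_j$ is non-increasing.

For the lower bound, let $t_1=(1+\eps/2)t$ and $t_2=(1+\eps)t$. By \eqref{below}, there is $C$ with $h_j(t_1)\le CN_j(t)$ for large $t$. If $h_j(t_1)\ge Ch_j(t_2)$, then $N_j(t)\ge h_j(t_2)$. Otherwise, \eqref{Nh} at time $t_2$ with $\vartheta=t_1/t_2$ gives
\[
N_j(t)\ge N_j(t_2)\ge h_j(t_2)-o(1)h_j(t_1)\ge(1-o(1))h_j(t_2).\qedhere
\]
\end{proof}

\section{Explicit rates and optimality of the decay}\label{sec:opt}

By Theorem~\ref{thm:exact}, it suffices to prove the limits and two-sided bounds for $h_j$ in place of $N_j$. Let $0<s_1\le s_2<\infty$ and $0\ne y\in\Ran\one_{[s_1,s_2]}(L)$. The choice $w=L^{-k-1}\e^{tL}y$ shows that
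\begin{equation}\label{test}
h_k(t)\ge s_1^{k+1}\e^{-ts_2}\,\|y\|/\|y\|_{\cW}.
\end{equation}
For $y\in\cD$ we use the dyadic pieces $y_i=\one_{(2^{-i-1},2^{-i}]}(L)y$, $i\ge0$, and $y_\infty=(1-P_1)y$. Let $\varrho_i$ be the best constant in $\|y_i\|\le\varrho_i\|y_i\|_{\cW}$. By \eqref{basic} it is finite, and
\begin{gather}
\|y\|\ls\|y_\infty\|_{\cW}+\sum_{i\ge0}\varrho_i\|y_i\|_{\cW},\label{dyadic}\\
h_k(t)\ls\e^{-t/2}+\sum_{i\ge0}2^{-(k+1)i}\e^{-2^{-i-1}t}\varrho_i,\qquad t\ge1.\label{h.dyadic}
\end{gather}

\subsection{Proof of Theorem~\ref{thm:rates}}

\stepp{Upper limits in (i).}
The set $\Sigma$ accumulates at $0$. So \eqref{h.spec} gives the first two formulas, with the maxima of $x\e^{-x}$ and $x^{1/2}\e^{-x}$ as constants.

Next, $c_k=\max_{x>0}x^{k+1/2}\e^{-x}$. For fixed $s$, \eqref{basic} gives
\[
\mu(s)h_k(t)^2\le Ct^{-2k-2}+s\,c_k^2\,t^{-2k-1}.
\]
Letting $t\to\infty$ and then $s\to0$, we get $\limsup t^{k+1/2}h_k(t)\le c_k\bar a^{-1/2}$. This settles the case $\bar a=\infty$.

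\stepp{Lower limits in (i).}
Let $\bar a<\infty$ and $s\to0$. Since $\mu(s^2)\le\bar as^2$, there is $\varphi\in C_c^\infty(\Omega)$ with $\|\varphi\|=1$ and $\|\varphi\|_{(s^2)}^2\le(\bar a+s)s^2$. Then $\|\varphi\|_{\cW}=\cO(s)$ and $\|\varphi\|_a^2\le\bar a+s$. Put $y=\e^{\ii\xi x_1}\varphi$ with $\xi^2=\bar as$, so that $\|y\|_{\cW}\le\xi+\cO(s)$. We show that $y$ is a quasimode of $L$.

With $r=\sqrt s$, consider the non-negative form
\[
\mathfrak p[y,\phi]=r^{-1}\ip{y,\phi}_{\cW}+\ip{y,\phi}_a-r^{-1}\mu(r)\ip{y,\phi}.
\]
We have $\mathfrak p[y,y]\le\cO(r)+\bar a-\mu(r)/r=o(1)$. Let $\|\phi\|_{(s)}\le1$. Then $\mathfrak p[\phi,\phi]\le s^{-1}$, $\|\phi\|=\cO(s^{-1/2})$ and $r^{-1}\ip{y,\phi}_{\cW}=\cO(1)$. The Cauchy--Schwarz inequality for $\mathfrak p$ and \eqref{mod} give, uniformly in $\phi$,
\[
\ip{y,\phi}_a-\bar a\ip{y,\phi}=o(s^{-\frac12}),\qquad\ip{y,\phi}_{\cW}-\bar as\ip{y,\phi}=\cO(s).
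\]
Consequently
\[
\ip{(1-sS)(1+sS)^{-1}y,\phi}_{(s)}=\ip{y,\phi}_{\cW}-s\ip{y,\phi}_a=o(s^{\frac12}).
\]
Fix $\theta\in(0,1)$, and let $I=[(1-\theta)s,(1+\theta)s]$ and $y'=\one_I(L)y$. Then $\|y-y'\|_{(s)}=o(s^{1/2})$. Hence $\|y'\|\to1$, while $\|y'\|_{\cW}\le\xi+\cO(s)$.

We apply \eqref{test} to $y'$ with $s=(k+\frac12)/t$ and then let $\theta\to0$. This gives $\liminf t^{k+1/2}h_k(t)\ge c_k\bar a^{-1/2}$. Moreover $\Sigma$ meets $I$ for all small $s$. By \eqref{h.spec}, the upper limits for $h_{\cW}$ and $h_a$ are therefore limits.

\stepp{Proof of (ii).}
Let $s=1/t$ be small and write $\mu=\mu(s)$. Choose $\varphi\in C_c^\infty(\Omega)$ with $\|\varphi\|=1$ and $\|\varphi\|_{(s)}^2\le2\mu$. Put $y=\e^{\ii\xi x_1}\varphi$ with $\xi=16\sqrt\mu$, so that $\|y\|_{\cW}\le18\sqrt\mu$. Split $y=y_-+y'+y_+$ according to $L<s$, $s\le L\le K^{14}s$ and $L>K^{14}s$. Then
\[
2^{14}\mu\|y_+\|^2\le\mu(K^{14}s)\|y_+\|^2\le2\|y_+\|_{\cW}^2\le648\mu,
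\]
so $\|y_+\|\le\frac14$. Next, $\|y_-\|_{(s)}^2\le2s\|y\|_a^2\le4\mu$, so $\|y_-\|\le2$ and $\|y_-\|_{\cW}\le2\sqrt\mu$. By \eqref{mod},
\[
256\mu\,|\ip{y,y_-}|\le\|y_-\|_{\cW}^2+\sqrt{2\mu}\,\big(2\sqrt\mu+32\sqrt\mu\big)\le64\mu .
\]
From $1=\ip{y,y_-}+\ip{y,y'}+\ip{y,y_+}$ we deduce $\|y'\|\ge\frac12$. Now \eqref{test} gives $h_k(t)\gs t^{-k-1}\mu^{-1/2}$. Also $\Sigma$ meets $[s,K^{14}s]$, so \eqref{h.spec} gives the other two lower bounds.

\stepp{Proof of (iii).}
We have $\|y\|_{(s)}^2\ge\|y_\infty\|_{\cW}^2+\sum_i(1+2^is)\|y_i\|_{\cW}^2$. With \eqref{dyadic} and the Cauchy--Schwarz inequality,
\[
\frac1{\mu(s)}\ls1+\sum_{i\ge0}\frac{\varrho_i^2}{1+2^is}.
\]
For large $i$ and $t\in[2^i,2^{i+1}]$, \eqref{test} and Theorem~\ref{thm:exact} give $\varrho_i\ls t^{k+1}h_k(2t)\ls t^{k+1}N_k(t)$. This proves \eqref{converse}. The last claim follows from \eqref{new} and $\int_0^\infty t^{\gamma-1}(1+st)^{-1}\dd t\approx s^{-\gamma}$.\qed

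\subsection{Proof of Corollary~\ref{cor:ex}}
In all cases $a$ is uniformly positive, and translating a bump function to infinity shows that $S$ is unbounded. For the lower bounds we use the following lemma.

\begin{lemma}\label{lem:loc}
Let $a>0$ a.e., and let $y\in\cD$ satisfy $t^{-1}\|y\|_a^2+t\|a^{-1/2}Hy\|^2\ls\|y\|_{\cW}^2$. Then, for $K\ge1$,
\[
\|y-\one_{[1/(Kt),\,K/t]}(L)y\|_{\cW}\ls K^{-\frac12}\|y\|_{\cW}.
\]
\end{lemma}

\begin{proof}
Let $y_-$ and $y_+$ be the parts of $y$ with $L<1/(Kt)$ and $L>K/t$. Then $Kt\|y_-\|_{\cW}^2\le\|y\|_a^2$ and
\[
\|y_+\|_{\cW}^2=\ip{y,y_+}_{\cW}\le\|a^{-\frac12}Hy\|\,\|y_+\|_a\le\|a^{-\frac12}Hy\|\,(t/K)^{\frac12}\|y_+\|_{\cW}.\qedhere
\]
\end{proof}

\stepp{Powers with $\alpha<0$.}
Put $R=t^{1/(\beta-\alpha)}$. The claim in (i) reads $h_k(t)\approx t^{-k-1}R^{-\alpha/2}$. We have $\mu(1/t)\gs R^\alpha$. For $\alpha=-2$ this follows by scaling, and for $\alpha>-2$ from the pointwise bound $q+a/t\gs R^\alpha$. Testing with $\chi(x/R)$, where $0\ne\chi\in C_c^\infty(\{1<|x|<2\})$, gives $\mu(1/t)\ls R^\alpha$. So Theorem~\ref{thm:rates}(ii) applies.

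\stepp{Powers with $\alpha\ge0$.}
Let $y\in\Ran\one_{(1/(2t),1/t]}(L)$ and let $m\ge1$ be an integer. The weight $p=(\Lambda+|x|)^{-m(\beta-\alpha)}$ satisfies $|\nabla p|^2\le\frac12qp^2$ if the constant $\Lambda$ is large. Testing $Hy=aLy$ with $p^2y$ gives
\begin{align*}
\tfrac12\|pq^{\frac12}y\|^2&\le\|\nabla(py)\|^2-\|y\nabla p\|^2+\|pq^{\frac12}y\|^2\\
&=\Re\ip{Ly,p^2y}_a\le\|paq^{-\frac12}Ly\|\,\|pq^{\frac12}y\| .
\end{align*}
Since $a/q\approx\ip x^{\beta-\alpha}$, induction on $m$ yields
\[
\|\ip x^{-m(\beta-\alpha)}q^{\frac12}y\|\ls\|q^{\frac12}L^my\|\le R^{-m(\beta-\alpha)}\|y\|_{\cW}.
\]
Fix $m$ with $m(\beta-\alpha)\ge\alpha/2$. Then $R^{\alpha/2}\ls q^{1/2}\big(1+(R/\ip x)^{m(\beta-\alpha)}\big)$, so $\|y\|\ls R^{-\alpha/2}\|y\|_{\cW}$. Taking $t=2^i$ bounds $\varrho_i$, and \eqref{h.dyadic} gives the upper bound.

For the lower bound, let $y=\chi(x/R)$. It satisfies $\|y\|_{\cW}\approx R^{\alpha/2}\|y\|$ and the hypothesis of Lemma~\ref{lem:loc}. With $y'=\one_{[1/(Kt),K/t]}(L)y$, we get
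\[
\|y-y'\|_{L^2(|x|>R)}\ls R^{-\frac\alpha2}\|y-y'\|_{\cW}\ls K^{-\frac12}\|y\| .
\]
For a fixed large $K$ this gives $\|y'\|\ge\frac12\|y\|$, and \eqref{test} concludes.

\stepp{Exponential damping, upper bound.}
For large $t$, define a radius $R$ and a width $\ell$ by
\[
\ell=R^{1-\kappa},\qquad\ell^2\exp(R^\kappa)=t .
\]
Then $\ell/R\to0$ and $(R\ell)^{1/2}\approx(\log t)^\nu$, where $\nu=\frac1\kappa-\frac12$. Let $V=a/t$. We have $V\gs\ell^{-2}$ for $|x|\ge R$ and $V\approx\ell^{-2}$ for $R\le|x|\le R+\ell$. With $c=\min(1,\kappa)$, we also have
\[
V\ls\ell^{-2}\e^{-c(R-|x|)/\ell},\qquad|x|\le R .
\]
Integration along rays gives the trace inequality
\begin{equation}\label{trace}
\|\phi\|_{L^2(|x|=r)}^2\le2\|\phi\|_{L^2(|x|>r)}\|\nabla\phi\|,\qquad\phi\in H^1(\Rd),\ r>0.
\end{equation}

Let $y\in\Ran\one_{(1/(2t),1/t]}(L)$ with $\|y\|_{\cW}=1$, and let $\tilde y=tLy$. Then $-\Delta y=V\tilde y$ and $\|V^{1/2}y\|+\|V^{1/2}\tilde y\|\ls1$. Thus $\|y\|_{L^2(|x|>R)}\ls\ell$, and $\|y\|_{L^2(|x|=R)}\ls\ell^{1/2}$ by \eqref{trace}.

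Set $Y=\|y\|_{L^2(|x|<R)}$. Let $z$ solve $-\Delta z=y$ in $B(0,R)$ with zero boundary values. Rescaling to the unit ball, $H^2$-regularity and \eqref{trace} applied to an $H^1$-extension of $\nabla z$ give
\[
\|\nabla z\|_{L^2(|x|=r)}\ls R^{\frac12}Y,\qquad0<r\le R .
\]
Integrating from the boundary, we find $\|z\|_{L^2(|x|=r)}\ls(R-r)R^{1/2}Y$. Hence
\[
\int_{|x|<R}V|z|^2\ls RY^2\int_0^\infty\ell^{-2}\e^{-c\tau/\ell}\tau^2\dd\tau\ls R\ell\,Y^2 .
\]
By Green's formula,
\[
Y^2=\int_{|x|<R}V\tilde y\,\bar z-\int_{|x|=R}y\,\partial_r\bar z\ls(R\ell)^{\frac12}Y .
\]
So $\|y\|\ls(R\ell)^{1/2}$. This means $\varrho_i\ls(1+i)^\nu$, and \eqref{h.dyadic} gives the upper bound.

\stepp{Exponential damping, lower bound.}
By monotonicity we may take $t=2^m$. Let $y=\chi((|x|-R)/\ell)$, where now $\chi$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. Then $\|y\|^2\approx R^d$ and $\|y\|_{\cW}^2\approx R^{d-1}/\ell$, so $\|y\|\approx m^\nu\|y\|_{\cW}$.

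The bounds on $V$ give $\|V^{1/2}y\|^2+\|V^{-1/2}\Delta y\|^2\ls R^{d-1}/\ell$. By Lemma~\ref{lem:loc},
\[
\|y_i\|_{\cW}\ls2^{-|i-m|/2}\|y\|_{\cW},\qquad\|y_\infty\|_{\cW}\ls2^{-m/2}\|y\|_{\cW}.
\]
Also $\varrho_i\ls m^\nu(1+|i-m|)^{|\nu|}$. For $y'=\sum_{|i-m|\le m_0}y_i$, \eqref{dyadic} now gives
\[
\|y-y'\|\ls\Big(m^{-\nu}2^{-m/2}+\sum_{i>m_0}(1+i)^{|\nu|}2^{-i/2}\Big)\|y\| .
\]
For a fixed large $m_0$ and all large $m$ we obtain $\|y'\|\ge\frac12\|y\|$. Again \eqref{test} concludes.\qed

\section{Non-uniformly positive damping}\label{sec:gcc}

For bounded $a$, condition \eqref{O} is the usual Hautus test
\begin{equation}\label{hautus}
\|u\|\ls b^{-1}\|(H-b^2)u\|+\|u\|_a,\qquad u\in\cD,\ Hu\in L^2(\Omega).
\end{equation}
For large $b$ it is unaffected by bounded changes of $q$. For general $a$, \eqref{O} implies \eqref{hautus}. The next lemma removes the region where $a$ is large.

\begin{lemma}\label{lem:cut}
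Let $\chi\in C^\infty(\Rd;[0,1])$ have bounded first and second derivatives. Assume that $a$ is bounded on $\Omega\cap\supp\chi$. Assume also that, for some $r>0$, we have $a\ge a_1>0$ at the points of $\Omega$ within distance $r$ of $\supp(1-\chi)$. If $u,\psi$ satisfy the equation in \eqref{O} with $b\ge b_0>0$, then
\[
\|(1-\chi)u\|+b^{-1}\|(H-b^2)(\chi u)\|\le C_{b_0}\big(\|\psi\|+\|u\|_a\big).
\]
\end{lemma}

\begin{proof}
Choose a Lipschitz function $0\le\zeta\le1$ which equals $1$ on $\supp(1-\chi)$ and is supported within distance $r$ of this set. Testing the equation with $\zeta^2u$ gives
\begin{align*}
\|\nabla(\zeta u)\|^2&\le\|u\nabla\zeta\|^2+b^2\|\zeta u\|^2+b\|\psi\|\,\|(1+a)^{\frac12}\zeta^2u\|\\
&\ls(1+b^2)\big(\|\psi\|+\|u\|_a\big)^2 .
\end{align*}
Moreover $\|\zeta u\|\ls\|u\|_a$. The claim follows from $(1-\chi)u=(1-\chi)\zeta u$ and
\[
(H-b^2)(\chi u)=b\chi(1+a)^{\frac12}\psi-2\nabla\chi\cdot\nabla(\zeta u)-(\Delta\chi)\zeta u.\qedhere
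\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gcc}]
By Proposition~\ref{prop:O}, it suffices to verify \eqref{O} for $b\ge b_0$, with $b_0>0$ arbitrary.

\stepp{Proof of (i).}
Let the distance between the two sets be at least $4r$. By mollification, choose $\chi$ equal to $1$ within distance $2r$ of $\{a<a_1\}$ and supported within distance $3r$ of it. Lemma~\ref{lem:cut} applies both to $a$ and to $a_\flat$. The two dampings are comparable on $\Omega\cap\supp\chi$. So \eqref{hautus} for one of them, applied to $\chi u$, yields \eqref{O} for the other when $b\ge b_0$.

\stepp{Proof of (ii).}
By (i) we may assume $a=a_\flat$. Suppose that \eqref{gcc} holds. For a bounded uniformly continuous damping satisfying \eqref{gcc} and for $q\equiv1$, the energy decays exponentially \cite[Thm.~1.1]{BJ}. By Theorem~\ref{thm:char}, \eqref{hautus} holds for $q\equiv1$. Hence it holds for the given $q$ when $b$ exceeds some $b_1$.

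Now let $b\le b_1$. By \eqref{gcc} and uniform continuity, each cube of a sufficiently coarse lattice contains a ball of fixed radius on which $a\ge c>0$. For a bounded potential, the $L^2$-norm on such a union of balls controls the full norm on $\Ran\one_{[0,E]}(H)$, for every $E$ \cite[Cor.~2.2]{NTTV}. So $y=\one_{[0,b_1^2+1]}(H)u$ satisfies $\|y\|\ls\|y\|_a$. Since $\|u-y\|\le\|(H-b^2)u\|$, \eqref{hautus} follows.

Conversely, assume \eqref{O} and consider a segment of length $t_0$. After a rigid motion it is $[0,t_0]\times\{0\}$. We insert
\[
u=\e^{\ii bx_1}\chi_1(x_1/t_0)\,\chi_2(b^{\frac13}x')
\]
into \eqref{hautus}, with fixed non-zero $\chi_1\in C_c^\infty(0,1)$ and $\chi_2\in C_c^\infty(\R^{d-1})$. Dividing by $\|u\|$ and letting $b\to\infty$, we get
\[
1\ls t_0^{-2}+t_0^{-1}\int_0^{t_0}a(x_1,0)\dd x_1,
\]
with a constant independent of the segment and of $t_0$. For large $t_0$ this is \eqref{gcc}.

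\stepp{Proof of (iii).}
Choose $R$ such that $\{|x|\ge R-3\}\subset\Omega$ and $a\ge a_1>0$ on this set. Let $\Omega_R=\Omega\cap B(0,R)$. A generalized geodesic of $\Omega_R$ either reaches $\{|x|\ge R-3\}$ or is a generalized geodesic of $\Omega$. So all those of the given length meet $\{a>0\}$. Under this condition, the energy for the Dirichlet problem in the bounded domain $\Omega_R$ with $q=0$ decays exponentially \cite{BLR}. As before, \eqref{hautus} holds in $\Omega_R$ for the given $q$ and large $b$.

If \eqref{hautus} failed in $\Omega_R$ on a bounded range of $b$, Rellich's theorem would produce a Dirichlet eigenfunction of $H$ in $\Omega_R$ vanishing on $\{R-3<|x|<R\}$. This contradicts unique continuation for bounded potentials. So \eqref{hautus} holds in $\Omega_R$ for all $b\ge b_0$. We apply it to $\chi u$, where $\chi\in C_c^\infty(B(0,R);[0,1])$ equals $1$ on $B(0,R-1)$, and conclude by Lemma~\ref{lem:cut}.
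\end{proof}

\begin{remark}\label{rem:walls}
Thin layers of strong damping act as reflecting walls. This familiar overdamping effect shows that smoothness of $a$ is not enough in Theorem~\ref{thm:gcc}(ii).

Let $q=0$ and $x_m=(6m,0,\dots,0)$, $m\ge3$. Choose $0\le a\in C^\infty(\Rd)$ equal to $1$ outside the balls $B(x_m,2)$. In $B(x_m,2)$ let $a\le m^2$, with $a=0$ on $B(x_m,1)$ and $a=m^2$ on the shell $1+\frac1m\le|x-x_m|\le1+\frac2m$. Then \eqref{gcc} holds with $t_0=10$.

Let $\phi\ne0$ be a smooth radial solution of $(\Delta+b^2)\phi=0$ on $\Rd$ which vanishes on the unit sphere. Let $u_m$ be $\phi(\cdot-x_m)$, cut off smoothly across the shell. Then $(\Delta+b^2)u_m=\cO(m)$ is supported in the shell, and $u_m=\cO(1/m)$ outside $B(x_m,1)$. In \eqref{O} we thus have $\|\psi\|^2+\|u_m\|_a^2\ls1/m$, whereas $\|u_m\|\gs1$. By Theorem~\ref{thm:char}, the energy has no uniform decay on $\cK$.
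\end{remark}

\end{document}
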